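# Two-loop renormalization group analysis of the Hwa–Kardar model in a randomly moving environment: Decay of the curve of fixed points and fully nontrivial scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse, to two-loop order, the Hwa–Kardar model of self-organized criticality advected by a randomly stirred Navier–Stokes fluid. The force spectrum is $D_1+D_2k^{4-d-y}$ and the space dimension is $d=4-\varepsilon$. The known one-loop attractors are a curve of fixed points for $y<\varepsilon$ and a point of pure advection for $y>\varepsilon$. We show that the nonlinear vertex is renormalized at two loops and find its anomalous dimension for arbitrary anisotropy. Two cross-diffusion terms, absent from earlier treatments, are generated at the same order and must be included. For $y\le\varepsilon$ the curve is destroyed: only its endpoint remains fixed, and that point is unstable. Fixed points at which both the nonlinearity and the turbulent advection are relevant exist in a wedge $0<y-\varepsilon<\mathrm{const}\cdot y^2$. One of them is infrared attractive in a window that begins at $y-\varepsilon\simeq0.0272\,y^2$, where it coexists with pure advection. The critical dimensions at these points are exactly $\Delta_\omega=2-y/3$ and $\Delta_h=1-\varepsilon/2+y/6$.

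## 1. Introduction

The subject of this paper is the infrared (IR) behaviour of a running sandpile carried by a random fluid. The sandpile obeys the anisotropic Hwa–Kardar (HK) equation [1], a continuous model of self-organized criticality. The fluid obeys the stochastic Navier–Stokes (NS) equation [2, 3].

The effect of advection on the HK model was first examined for Gaussian velocity ensembles [4, 5]. Antonov, Kakin, Lebedev and Luchin then applied the renormalization group (RG) to the coupled HK and NS equations in the one-loop approximation. For uniform stirring they found an IR attractive curve of fixed points, and asked whether it survives in higher orders [6]. In [7] they added a force with power-law spectrum and found that pure advection takes over for $y>\varepsilon$. They also observed that a nonzero two-loop anomalous dimension $\gamma_4$ of the HK vertex could produce a fully nontrivial fixed point, with $\gamma_4^*=(y-\varepsilon)/2$. The existence and stability of that point were left open. We know of no calculation beyond one loop for this model.

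Here we answer both questions. The calculation rests on the fact that a constant shift of the height makes its fluctuations drift relative to the fluid. The drift weakens mixing and so increases the variance of the height, which enters the mean current. This is akin to the vertex renormalization caused by temporally correlated noise in the Burgers equation [8]. We use two standard tools: the advected wave vectors of rapid distortion theory [9] and the Gegenbauer expansion [10].

All results are obtained within the expansion in small $\varepsilon$ and $y$. Statements about fixed points refer to any fixed compact range of diffusivity ratios and to small cross-diffusion, which is what the original model generates.

Section 2 defines the model. Section 3 treats its renormalization and states the new RG coefficients. The fixed points are found in Section 4 and their critical dimensions in Section 5. Section 6 concludes. The loop integrals and the required estimates are derived in the Appendix.

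## 2. Description of the model

Let $\mathbf n$ be the preferred direction, and let $\parallel$ and $\perp$ label components along and across it. The height $h$ and the transverse velocity $\mathbf v$ satisfy

$$
\partial_th+\boldsymbol\partial\cdot\mathbf J=\eta,\qquad 
\mathbf J=\mathbf vh+\mathbf n\,h^2/2-A\boldsymbol\partial h-K\boldsymbol\partial v_\parallel, \tag{1}
$$

$$
\partial_t\mathbf v+(\mathbf v\cdot\boldsymbol\partial)\mathbf v=\nu\partial^2\mathbf v-\boldsymbol\partial\wp+\mathbf f. \tag{2}
$$

Here $A=\mathrm{diag}(\nu_\parallel,\nu_\perp,\dots,\nu_\perp)$ and $K=\mathrm{diag}(\kappa_\parallel,\kappa_\perp,\dots,\kappa_\perp)$. The noises are Gaussian, independent and white in time. The spatial spectrum of $\eta$ is a constant $C$. That of $\mathbf f$ is $D(k)P$, where $P$ is the transverse projector and $D(k)=D_1+D_2k^{4-d-y}$.

The model of [7] is the case $K=0$. The cross-diffusion term respects the conservation law and Galilean invariance. It also respects the reflection $(x_\parallel,v_\parallel,h)\to-(x_\parallel,v_\parallel,h)$. We keep it because renormalization generates it.

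## 3. Field theoretic formulation, UV divergences and renormalization

The problem is equivalent to the field theory [11] with action

$$
\mathcal S=\tfrac12Ch'h'-h'\partial_th+\boldsymbol\partial h'\cdot\mathbf J+\tfrac12\mathbf v'D\mathbf v'+\mathbf v'\cdot\{-\partial_t\mathbf v-(\mathbf v\cdot\boldsymbol\partial)\mathbf v+\nu\partial^2\mathbf v\}. \tag{3}
$$

It is logarithmic at $\varepsilon=y=0$, where $h,\mathbf v$ have canonical dimension 1 and $h',\mathbf v'$ have dimension 3. The NS sector does not feel $h$, so it needs only the viscosity counterterm.

Each external response field of a 1-irreducible diagram carries a spatial derivative. Every remaining ultraviolet (UV) counterterm therefore has the form $\boldsymbol\partial h'\cdot\delta\mathbf J$, with $\delta\mathbf J$ of dimension at most 2.

- Currents of dimension 1 either are divergence-free or violate the reflection symmetry.
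- Currents of the types $hv$ and $vv$ are excluded by Galilean invariance.
- Currents of the types $hh$, $\partial h$ and $\partial v$ are allowed.

Since $\boldsymbol\partial\cdot\mathbf v=0$, the allowed counterterms are

$$
h'\partial_\parallel h^2,\quad h'\partial_\parallel^2h,\quad h'\partial_\perp^2h,\quad h'\partial_\parallel^2v_\parallel,\quad h'\partial_\perp^2v_\parallel .
$$

Thus (3) is closed under renormalization. The last two terms do not appear in [6, 7]. At $K=0$ their coefficients vanish at one loop, so the one-loop results of those papers are unaffected.

As in [7], the constants $Z_1,\dots,Z_4$ renormalize $\nu_\parallel$, $\nu_\perp$, $\nu$ and the HK vertex, with $Z_h=Z_{h'}^{-1}=Z_4$. The dimensionless charges are

$$
g=\frac{C\mu^{-\varepsilon}}{8\pi^2(\nu_\parallel\nu_\perp)^{3/2}},\quad w=\frac{D_1\mu^{-\varepsilon}}{8\pi^2\nu^3},\quad u=\frac{D_2\mu^{-y}}{8\pi^2\nu^3},\quad x_{1,2}=\frac{\nu_{\parallel,\perp}}{\nu},\quad \kappa_{1,2}=\frac{\kappa_{\parallel,\perp}}{\nu+\nu_{\parallel,\perp}}.
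$$

We abbreviate

$$
W=w+u,\quad r=\frac{x_1}{x_2},\quad \tau=\sqrt{\frac{1+x_1}{1+x_2}},\quad \vartheta=\frac1{1+x_2},\quad z=\frac{\vartheta}{1+\tau}.
$$

The symbol $\langle\cdot\rangle_e$ denotes the average over unit vectors $\mathbf e$ in four dimensions. Under it,

$$
m=e_\parallel^2,\qquad a=x_1m+x_2(1-m),\qquad b=1+2/a .
$$

The one-loop anomalous dimensions of [7] can be written as

$$
\gamma_1=\tfrac3{16}g+Wf_1,\qquad\gamma_2=Wf_2,\qquad\gamma_3=\tfrac18W, \tag{4}
$$

$$
f_1=\frac1{2x_1}\Big\langle\frac{1-m}{1+a}\Big\rangle_e=\frac{\vartheta(1+2\tau)}{2x_1(1+\tau)^2},\qquad 
f_2=\frac1{6x_2}\Big\langle\frac{2+m}{1+a}\Big\rangle_e=\frac{\vartheta(5+4\tau)}{6x_2(1+\tau)^2}.
$$

The two-loop results involve the positive elementary functions

$$
\omega_n(b)=\int_0^\infty\frac{\chi(\xi)\,d\xi}{(\xi+b)^n},\qquad 
\Omega(b)=\frac{\omega_1+(b-1)\omega_2}{2},\qquad 
N(b)=\int_0^\infty\frac{\xi\psi(\xi)\,d\xi}{(\xi+b)^3}+\frac34\int_0^1\frac{\xi^2d\xi}{\xi+b}. \tag{5}
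$$

Here $\chi=\min(\xi^3,1/\xi)$, while $\psi=\xi^2/4-\xi^3/8$ for $\xi<1$ and $\psi=1/4-1/(8\xi)$ for $\xi>1$.

Let $\ell$ be the logarithm of the length scale, so that $d/d\ell$ of a charge is minus its $\beta$ function. In the Appendix we derive

$$
\gamma_4=W\,[\,gB+L\cdot\kappa\,],\qquad \frac{d\kappa}{d\ell}=W\,[\,gU-M\kappa\,]. \tag{6}
$$

These expressions contain the two-loop terms at $\kappa=0$ and the one-loop terms linear in $\kappa$. All omitted terms are at least cubic in $(g,W,\kappa)$. The second equation is written where the functions (4) satisfy $\gamma_1=\gamma_2=\gamma_3$, which is the only case we need.

The two-loop coefficients are

$$
B=\frac1{12}\Big\langle m\,[\,r(2+m)+1-m\,]\,\frac{\omega_3(b)}{a^2}\Big\rangle_e, \tag{7}
$$

$$
(1+x_1)U_1=\frac{x_1}{72}\Big\langle\frac{m\,[9(1-m)-r(2+m)]\,N(b)}{a(1+a)}\Big\rangle_e+\frac1{72}\big\langle[r(2-5m)-1+m]\,\Omega(b)\big\rangle_e-c_0x_1\frac gW, \tag{8}
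$$

$$
(1+x_2)U_2=\frac{x_1}{72}\Big\langle\frac{m\,[2+m-(1-m)/r]\,N(b)}{a(1+a)}\Big\rangle_e, \tag{9}
$$

with $c_0=[18\ln(4/3)-5]/1152\approx1.55\times10^{-4}$. The one-loop coefficients are

$$
L=\frac{z^2}{4(1+\tau)^2}\,(3\tau,\ \tau+4), \tag{10}
$$

$$
M=\frac18\,\mathbb 1+\frac{\vartheta}{24(1+\tau)^3}
\begin{pmatrix}3\tau+1-14\vartheta&\ [8\tau^2+9\tau+3+6\vartheta(\tau^2+3\tau+1)]/\tau^2\\ \tau(3\tau^2+\tau+6\vartheta)&8\tau^2+9\tau+3+10\vartheta\end{pmatrix}. \tag{11}
$$

The integrand of (7) is positive, so the one-loop relation $Z_4=1$ is not exact. At $\kappa=0$, minimal subtraction gives

$$
Z_4=1-gB\left[\frac{w}{2\varepsilon}+\frac{u}{\varepsilon+y}\right]+\dots
$$

Also, $U_2>0$ for $r\ge1$, so the model with $K=0$ is not closed at two loops. By (6) the induced $\kappa$ is of order $g$. It therefore contributes to $\gamma_4$ at the same order as $B$.

## 4. RG functions and attractors of the RG equations

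The remaining charges obey

$$
\frac{d\ln g}{d\ell}=\varepsilon-\tfrac32(\gamma_1+\gamma_2)+2\gamma_4,\quad 
\frac{d\ln w}{d\ell}=\varepsilon-3\gamma_3,\quad 
\frac{d\ln u}{d\ell}=y-3\gamma_3,\quad 
\frac{d\ln x_i}{d\ell}=\gamma_i-\gamma_3 .
$$

We assume $\zeta=\max(\varepsilon,y)>0$. The ratio $w/u$ varies exactly as $e^{(\varepsilon-y)\ell}$. Hence only one of $w,u$ survives, and the other contributes a stable eigenvalue $|y-\varepsilon|$. For $y=\varepsilon$ the two charges merge. From now on $W$ is the surviving charge.

With $G=g(x_1x_2)^{3/2}/W$, the equations above give the exact identity

$$
\frac{d\ln G}{d\ell}=\varepsilon-\zeta+2\gamma_4 . \tag{12}
$$

Because of this identity, the two-loop terms of $\gamma_{1,2,3}$ will not be needed.

### 4.1. The one-loop curve

The one-loop conditions $\gamma_1=\gamma_2=\gamma_3=\zeta/3$, together with $\kappa=0$, define the curve found in [6]. It is parametrized by $\tau\ge1$:

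$$
W=\frac{8\zeta}3,\qquad x_2(1+x_2)=\frac{4(5+4\tau)}{3(1+\tau)^2},\qquad r=\tau^2+\frac{\tau^2-1}{x_2},\qquad g=\frac{16\zeta}9\Big[1-\frac{3(1+2\tau)}{(5+4\tau)r}\Big]. \tag{13}
$$

As $\tau$ grows, $x_2$ decreases, while $r/\tau$, $g$ and $x_1x_2=\tau^2x_2(1+x_2)-x_2$ increase. Hence $G$ increases from $0$ to $\infty$. At the endpoint $\tau=1$ one has $g=0$ and $x_1=x_2=x_*=(\sqrt{13}-1)/2$. In [7] this endpoint is called FP2a for $y<\varepsilon$ and FP3 for $y>\varepsilon$.

The curve attracts in every transverse direction. Indeed, the one-loop stability matrix is block triangular in the variables $(W,\kappa,G,x_i)$, and its transverse blocks are as follows.

- The $W$ block equals $\zeta$.
- The $\kappa$ block is $WM$. Its entries and determinant are positive (Appendix A.6).
- The $x$ block is $-\partial\gamma_i/\partial\ln x_j$ at fixed $G$ and $W$. Its entries are positive. In row $i$, the term $Wf_i$ gives more than $Wf_i$ on the diagonal and less than $Wf_i$ off it. The term $3g/16$ adds equal amounts to both entries of the first row. So this block is diagonally dominant.

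### 4.2. Drift along the curve

Suppose first that $\zeta-\varepsilon=O(\zeta^2)$, which includes all $y\le\varepsilon$. Measure $g$ and $W$ in units of $\zeta$, and $\ell$ in units of $1/\zeta$. The higher loops and the term $\varepsilon-\zeta$ then form an $O(\zeta)$ perturbation of the one-loop system.

By Fenichel's theorem [12], a compact, transversally attracting arc of fixed points persists under such a perturbation as a locally invariant attracting arc. The new arc is $O(\zeta)$-close to the old one, together with its derivatives, and contains all nearby fixed points. To include the endpoint, we continue (13) slightly to $\tau<1$.

On this arc, (6) gives $\kappa=gM^{-1}U+O(\zeta^2)$. Equation (12) becomes

$$
\frac{d\ln G}{d\ell}=\varepsilon-\zeta+2\zeta^2\,\Psi(\tau)\,[1+O(\zeta)], \tag{14}
$$

$$
\Psi=\frac{128}{27}\Big[1-\frac{3(1+2\tau)}{(5+4\tau)r}\Big]\mathcal B,\qquad \mathcal B=B+L\cdot M^{-1}U .
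$$

The error remains relative near $\tau=1$. The reason is that at $g=\kappa=0$ the height does not fluctuate, so $\gamma_4$ vanishes there to all orders.

At a fixed point with $g\neq0$, the equations for $W$, $x_i$ and $\kappa$ give the same value of $\gamma_4$ without any assumption on $\zeta-\varepsilon$. Thus (14) locates these points for every ratio $y/\varepsilon$.

The function $\Psi$ is analytic. It has two properties, proved in Appendices A.6 and A.7.

**Positivity.** On the whole curve $\mathcal B>B/2>0$. Therefore

$$
\Psi(1)=0,\qquad\Psi'(1)>0,\qquad\Psi(\tau)>0\ \text{ for all }\tau>1. \tag{15}
$$

**Approach to the limit from above.** As $\tau\to\infty$,

$$
\Psi(\tau)=\Psi_\infty\big[1+c_1/\tau+o(1/\tau)\big],\qquad c_1\approx0.39>0, \tag{16}
$$

$$
\Psi_\infty=\frac1{9\sqrt2}\Big[\frac{32-26\sqrt2}3+2\ln(1+\sqrt2)\Big]\approx0.01358 .
$$

It follows that $\Psi$ attains a maximum $\Psi_{\max}>\Psi_\infty$ at a finite value of $\tau$.

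At the endpoint, $b=1+2/x_*\approx2.5352$, and (5) gives $\omega_3\approx0.02455$ and $N\approx0.1178$. There $U_1=U_2=\vartheta^2N/144$, and $(1,1)$ is an eigenvector of $M$ with eigenvalue $M_+=\frac18+\frac\vartheta8+\frac{\vartheta^2}{12}$. Hence

$$
\mathcal B(1)=\frac{\omega_3}{16x_*^2}+\frac{\vartheta^4N}{1152\,M_+}\approx(9.04+0.19)\times10^{-4}. \tag{17}
$$

### 4.3. Fixed points

**The case $y\le\varepsilon$.** By (14) and (15), $G$ increases wherever $g>0$. No point of the one-loop curve remains fixed except the endpoint FP2a. Near that point,

$$
dg/d\ell\simeq\tfrac{16}3\,\mathcal B(1)\,\varepsilon\,g^2,
$$

so it is marginally unstable. The flow approaches the curve over an interval $\ell\sim1/\varepsilon$. It then moves along the curve towards strong anisotropy over an interval $\ell\sim1/\varepsilon^2$.

**The case $y>\varepsilon$.** The point FP3 remains IR attractive in the enlarged space of charges. Its two new eigenvalues, those of $WM$, are

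$$
\frac{59+7\sqrt{13}}{162}\,y\qquad\text{and}\qquad\frac{73+5\sqrt{13}}{324}\,y .
$$

Fully nontrivial points, with $g^*\ne0$ and $u^*\neq0$, have the leading-order coordinates (13) with

$$
\Psi(\tau)=\delta,\qquad\delta\equiv\frac{y-\varepsilon}{2y^2}. \tag{18}
$$

For fixed $\delta$ and small $y$, each simple root of (18) gives a fixed point. All its eigenvalues have positive real parts, except possibly

$$
\lambda_{\rm slow}=-2y^2\,\frac{d\Psi}{d\ln G}+O(y^3).
$$

Leaving aside the critical values of $\Psi$, at which roots merge, we obtain three conclusions.

1. **For $0<\delta<\Psi_{\max}$ a fully nontrivial point exists.** The smallest root has $\Psi'>0$. It is a saddle with one unstable direction, and it bounds the basin of FP3 along the curve. For small $\delta$ it is the only root, and
$$
g^*\simeq\frac{3(y-\varepsilon)}{16\,\mathcal B(1)\,y}\approx203\,\frac{y-\varepsilon}{y}.
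$$
This is the point conjectured in [7].

2. **For $\Psi_\infty<\delta<\Psi_{\max}$ there is also an IR attractive fully nontrivial point.** Since $\Psi<\delta$ at large $\tau$, the largest root has $\Psi'<0$, and so $\lambda_{\rm slow}>0$. At this point $\kappa^*=O(y)$, so its basin contains initial data of the original model with $K=0$. The point FP3 is attractive as well, and the initial charges decide between the two.

3. **For $\delta>\Psi_{\max}$ there is no fully nontrivial point.** This covers every ray $\varepsilon/y=\mathrm{const}<1$ as $y\to0$.

## 5. Scaling behaviour and critical dimensions

At a fixed point [7],

$$
\Delta_\omega=2-\gamma_3^*,\qquad \Delta_{\mathbf v}=1-\gamma_3^*,\qquad \Delta_h=1-\gamma_3^*+\gamma_4^* .
$$

At the points (18), the equation for $u$ gives $\gamma_3^*=y/3$, and (12) gives $\gamma_4^*=(y-\varepsilon)/2$. Neither relation is changed by $\kappa$ or by higher loops. Hence, to all orders,

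$$
\Delta_\omega=2-\frac y3,\quad\Delta_{\mathbf v}=1-\frac y3,\quad\Delta_h=1-\frac\varepsilon2+\frac y6,\quad\Delta_{h'}=d-\Delta_h,\quad\Delta_{\mathbf v'}=d-\Delta_{\mathbf v}. \tag{19}
$$

At the attractive point the smallest correction exponents, $y-\varepsilon$ and $\lambda_{\rm slow}$, are of order $y^2$.

For $y\le\varepsilon$, the scaling with $\Delta_h=1-\varepsilon/3$ and fixed $\nu_\parallel/\nu_\perp$ obtained in [6, 7] is a long transient. The ratio $\nu_\parallel/\nu_\perp$ grows slowly with the scale, as prescribed by (13) and (14).

## 6. Conclusion

We have completed the HK–NS model to a renormalizable one and computed the two-loop terms that govern its marginal direction. The one-loop curve of fixed points does not survive. The fully nontrivial point proposed in [7] exists, but only for $y-\varepsilon=O(y^2)$, and it is a saddle. A second, attractive point exists in part of that wedge.

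The one-loop division of the $\varepsilon$–$y$ plane into regions without gaps or overlaps is therefore not exact. The region $y\le\varepsilon$, $\varepsilon>0$ loses its attractor, and two attractors coexist for $\Psi_\infty<\delta<\Psi_{\max}$.

We have not evaluated $\Psi_{\max}$, nor searched for fixed points with $\kappa$ of order one. We have also not determined where the flow ends for $y\le\varepsilon$. The expansion is not uniform as $\tau\to\infty$, since (8) gives $\kappa_1\sim\varepsilon\tau$, so that limit needs a different treatment.

## Appendix: Two-loop calculations

### A.1. Method

The part of the 1-irreducible functional linear in $h'$ is $-h'\partial_th+\boldsymbol\partial h'\cdot\langle\mathbf J\rangle$. The average is taken over fluctuations about prescribed background fields. Denote the fluctuations by $\varphi$ and $\mathbf v$. The loop contribution is then

$$
\delta\mathbf J=\mathbf n\langle\varphi^2\rangle/2+\langle\mathbf v\varphi\rangle .
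$$

Two backgrounds suffice: a constant height $c$, and a linear flow $\sigma\mathbf x$ with $\mathrm{tr}\,\sigma=0$. In both, $\delta\mathbf J$ and the Reynolds stress are uniform, so there are no tadpoles.

We set $\nu=1$ and $d=4$, write $\int_k=\int d^4k/(2\pi)^4$, and put $E(\mathbf q)=\mathbf q\cdot A\mathbf q$. The sign $\doteq$ denotes the coefficient of $\int dk/k$. Every two-loop integral that survives below converges at fixed $\mathbf k$. There are thus no subdivergences, and this coefficient is directly the contribution to the RG flow. A constant damping added to $E$ and to $k^2$ provides an IR regularization that preserves the cancellations we use.

The $c^2$ term of the current gives $\delta J_\parallel\doteq\gamma_4c^2/2$. By axial symmetry, the term linear in $\sigma$ has the form

$$
\delta\mathbf J=\alpha_1(\mathbf n\sigma\mathbf n)\,\mathbf n+\alpha_2(\sigma^T\mathbf n)_\perp+\alpha_3(\sigma\mathbf n)_\perp .
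$$

Taking the divergence and using incompressibility gives

$$
\delta\kappa_\parallel=-(\alpha_1-\alpha_3),\qquad\delta\kappa_\perp=-\alpha_2 .
$$

Let $\mathbf e=\mathbf k/k$, $S=(\sigma+\sigma^T)/2$, $\mathcal D=(\sigma^T\mathbf k)\cdot\partial_{\mathbf k}$ and $\Pi=PSP+(\mathbf eS\mathbf e)P$. Four vectors occur below. To find their coefficients, insert $\sigma=(4\mathbf{nn}-1)/3$, $\mathbf{nl}$ and $\mathbf{ln}$, where $\mathbf l\perp\mathbf n$ is a unit vector, and replace $e_l^2$ by $(1-m)/3$.

| Vector | $\alpha_1-\alpha_3$ | $\alpha_2$ |
|---|---|---|
| $\mathbf V_1=(\mathcal Dm)\,P\mathbf n$ | $\frac{10}3m(1-m)^2$ | $\frac23m^2(1-m)$ |
| $\mathbf V_2=[2(\mathbf eS\mathbf e)P+P\sigma^T\mathbf{ee}+P\sigma P]\,\mathbf n$ | $\frac13(1-m)(10m-1)$ | $\frac13m(1+2m)$ |
| $\mathbf V_3=\Pi\mathbf n$ | $\frac13(1-m)$ | $\frac13(1-m)$ |
| $\mathbf V_4=e_\parallel P(A^{-1}\sigma A+\sigma^T)\mathbf e$ | $\frac13m[9(1-m)-r(2+m)]$ | $\frac13m[2+m-(1-m)/r]$ |

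### A.2. Velocity correlations and the terms linear in $\kappa$

In the linear flow, wave vectors move according to $\dot{\mathbf k}=-\sigma^T\mathbf k$. The linearized NS equation reads

$$
\dot{\mathbf v}=-k^2\mathbf v-T\mathbf v+\mathbf f,\qquad T=(1-2\mathbf{ee})\sigma .
$$

Put $\rho=D/(2k^2)$. Then

$$
\mathcal D(\rho P)=-\rho\,[\,2(\mathbf eS\mathbf e)P+P\sigma^T\mathbf{ee}+\mathbf{ee}\,\sigma P\,].
$$

The equal-time covariance obeys $2k^2R=DP+\mathcal DR-TR-RT^T$. To first order in $\sigma$, its solution is $R=\rho(P-\Pi/k^2)$.

For a time lag $s$, take $\mathbf k$ at the middle of the interval. The covariance is then $e^{-k^2s}(1-sT)(1+s\mathcal D/2)R$, and its symmetric part is

$$
R(s)=\rho\,e^{-k^2s}\,[\,P-(s+k^{-2})\Pi\,]. \tag{A1}
$$

Next let $\mathbf X=\langle\mathbf v_{\mathbf k}\varphi_{-\mathbf k}\rangle$. To first order in $K$, it satisfies

$$
(k^2+E-ick_\parallel)\mathbf X=(\mathcal D-T)\mathbf X-(\mathbf kK\mathbf k)R\,\mathbf n .
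$$

Put $\Delta=1+(\tau^2-1)m=\vartheta(1+a)$ and

$$
H(m)=\frac{\mathbf eK\mathbf e}{1+a}=\frac{\kappa_1\tau^2m+\kappa_2(1-m)}{\Delta}.
$$

Without a background, $\mathbf X=-\rho HP\mathbf n$. Expanding to order $c^2$, and separately to order $\sigma$, gives

$$
L\cdot\kappa=\Big\langle\frac{m(1-m)H}{(1+a)^2}\Big\rangle_e,\qquad 
\delta\mathbf J\doteq\frac W2\Big\langle\frac{H\mathbf V_2-H'\mathbf V_1}{1+a}+H\mathbf V_3\Big\rangle_e. \tag{A2}
$$

At one loop, $\langle\varphi^2\rangle$ has no term linear in $K$.

The averages $(ijn)=\langle m^i(1-m)^j\Delta^{-n}\rangle_e$ follow from $\langle1/\Delta\rangle_e=2/(1+\tau)$ by polynomial division and differentiation in $\tau$:

$$
4(1+\tau)^3\,\{(111),(021),(112),(022),(202)\}=\{3\tau+1,\ \ 8\tau^2+9\tau+3,\ \ 4,\ \ 4(\tau^2+3\tau+1),\ \ 4/\tau\},
$$

$$
4(1+\tau)^4\,\{(212),(122),(302),(213),(123),(303)\}=\Big\{3,\ \ 4\tau+1,\ \ \frac{\tau+4}\tau,\ \ \frac3\tau,\ \ \tau+4,\ \ \frac{4\tau+1}{\tau^3}\Big\}.
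$$

Substitution in (A2) gives (10) and the second term of (11). The term $\mathbb 1/8$ comes from the growth of the denominators $\nu+\nu_{\parallel,\perp}$ in $\kappa_{1,2}$.

As a check, at $\tau=1$ the eigenvectors of $M$ are $(1,1)$ and $(5,-1)$. These are the spin-1 and spin-3 structures required by isotropy.

### A.3. The vertex at order $gW$

From here on $K=0$. Along a moving wave vector, $\dot E=-2Q$ with $Q=\mathbf q\cdot\sigma A\mathbf q$. Let $F$ be the free spectrum of $\varphi$, and let $\bar F$ be the time integral of the subsequent decay factor $\exp(-2\int E)$. To first order in $\sigma$,

$$
F=\frac{C}{2E}\Big(1-\frac Q{E^2}\Big),\qquad\bar F=\frac1{2E}\Big(1+\frac Q{E^2}\Big).
$$

The one-loop current $\mathbf n\int_qF/2$ does not depend on $c$. Its $\sigma$ term is proportional to $\mathrm{tr}\,\sigma=0$ for every $A$ and $d$. Therefore insertions of one-loop counterterms also vanish.

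Put $\mathbf q'=\mathbf q+\mathbf k$, and mark functions of $\mathbf q'$ by a prime. Iterate the advection–diffusion equation for the $\eta$-averaged equal-time pair correlator. One iteration gives the Fourier amplitude of $\langle\varphi^2\rangle_\eta$ linear in $\mathbf v$:

$$
\Phi_{\mathbf k}(t)=-i\int_0^\infty\! ds\int_q e^{-\int_{t-s}^t(E+E')}\,\big[(\mathbf q\cdot\mathbf v_{\mathbf k})(F-F')\big]_{t-s}. \tag{A3}
$$

A second iteration gives

$$
\delta\langle\varphi^2\rangle=-\int_0^\infty\! ds\int_{k,q}e^{-\int_{t-s}^t(E+E')}\,(\bar F-\bar F')_t\,\big\langle(\mathbf q\cdot\mathbf v_{-\mathbf k})_t(\mathbf q\cdot\mathbf v_{\mathbf k})_{t-s}\big\rangle\,(F-F')_{t-s}. \tag{A4}
$$

At order $gW$ the current has exactly two parts. One is $\mathbf n/2$ times (A4). The other is $\langle\mathbf v\varphi\rangle$, with $\varphi$ the linear response to the source $-ik_\parallel\Phi_{\mathbf k}/2$.

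Rescale $\mathbf q$ and $\mathbf k$ by $A^{1/2}/\sqrt{E(\mathbf k)}$, which makes $\mathbf k$ a unit vector. Set $\mathbf p=\mathbf q+\mathbf k/2$ and $\xi=4p^2$. Let $p_L$ and $\mathbf p_T$ be the components of $\mathbf p$ along and across $\mathbf k$. In units of $E(\mathbf k)$,

$$
E,\,E'=p^2\mp p_L+\tfrac14,\qquad\Sigma\equiv E+E'+1/a=\frac{\xi+b}2 .
$$

The radial measure is $\xi\,d\xi/32$. The remaining constants combine into $C/(8\pi^2\sqrt{\det A})=gx_1$.

For averages over the direction of $\mathbf p$, denoted by a bar, use the expansion

$$
\frac1E=\frac1{p_>^2}\sum_{n\ge0}\Big(\frac{p_<}{p_>}\Big)^n\frac{\sin(n+1)\phi}{\sin\phi}
$$

with the weight $(2/\pi)\sin^2\phi$. Here $p_>$ and $p_<$ are the larger and the smaller of $p$ and $1/2$. With $\Theta$ the step function, orthogonality gives

$$
\overline{p_T^2(1/E-1/E')^2}=8\chi/\xi,\qquad\overline{p_T^2p_L(1/E-1/E')}=\psi, \tag{A5}
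$$

$$
\overline{p_T^2\big[(p_L+\tfrac12)/E'^3-(p_L-\tfrac12)/E^3\big]}=12\,\xi\,\Theta(1-\xi), \tag{A6}
$$

$$
\overline{1/E}=p_>^{-2},\qquad\overline{1/E^2}=p_>^{-2}\,|p^2-\tfrac14|^{-1}. \tag{A7}
$$

To obtain (A6), differentiate $\overline{p_T^2/E^2}=3p^2/(4p_>^4)$ with respect to the shift $1/2$.

Now take $\sigma=0$ and the background $c$. In the frame moving with velocity $c\mathbf n$, the only effect of $c$ is a factor $e^{\pm ick_\parallel s}$ in the velocity correlator.

In (A3), the vector integral over $\mathbf q$ is parallel to $\mathbf k$, as the rescaling shows. Hence $\Phi=0$ by transversality.

In (A4), the $c^2$ term is obtained by inserting $-c^2k_\parallel^2s^2/2$. Since $P\mathbf k=0$, the factor $\mathbf qP\mathbf q$ averages to $\mathrm{tr}(A^{-1}P)\,p_T^2/3$. By (A5),

$$
\int\frac{\xi\,d\xi}{32}\,\overline{p_T^2(1/E-1/E')^2}\;\Sigma^{-n}=2^{n-2}\omega_n(b). \tag{A8}
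$$

Taking $n=3$, we find

$$
\gamma_4=\frac{gx_1}4\cdot\frac W2\cdot\frac23\Big\langle m\,\mathrm{tr}(A^{-1}P)\,\frac{\omega_3}{a^2}\Big\rangle_e,\qquad\mathrm{tr}(A^{-1}P)=\frac{2+m}{x_2}+\frac{1-m}{x_1}.
$$

This is (7). Terms of order $g^2$ contain no velocity line, so they do not depend on $c$.

### A.4. Cross-diffusion at order $gW$

**The term $\langle\mathbf v\varphi\rangle$.** At $\sigma=0$, $\Phi$ vanishes for every transverse $\mathbf v$. So only the $\sigma$ dependence of (A3) matters. With $\mathbf q$ taken at time $t-s$, the first-order part of its integrand is

$$
\frac C2\,e^{-(E+E')s}\,(\mathbf q\cdot\mathbf v)\Big[s^2(Q+Q')\Big(\frac1E-\frac1{E'}\Big)-\frac Q{E^3}+\frac{Q'}{E'^3}\Big].
$$

Only the parts of $Q$ and $Q'$ linear in $\mathbf p_T$ contribute. They are proportional to $2(p_L\mp\frac12)$. Averaging over the direction of $\mathbf p_T$ produces the structure $\frac12\mathbf v\cdot(A^{-1}\sigma A+\sigma^T)\mathbf k$ times $2p_T^2/3$.

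Include the factor $e^{-k^2s}$ from the velocity correlator, and use (A5) and (A6). The remaining integral is

$$
\int\frac{\xi\,d\xi}{32}\Big[\frac{4\psi}{\Sigma^3}+\frac{12\,\xi\,\Theta(1-\xi)}{\Sigma}\Big]=N(b).
$$

The last propagator supplies the factor $1/[k^2(1+a)]$. Altogether,

$$
\delta\mathbf J\doteq-\frac{gWx_1}{24}\Big\langle\frac{N(b)\,\mathbf V_4}{a(1+a)}\Big\rangle_e .
$$

This gives (9) and the first term of (8).

**The term $\langle\varphi^2\rangle$.** In (A4), take all wave vectors at the middle of the time interval. The exponential then has no first-order correction, and

$$
F_{t-s}=\frac{C(1-\theta)}{2E},\qquad\bar F_t=\frac{1+\theta}{2E},\qquad\theta=\frac Q{E^2}+\frac{sQ}E. \tag{A9}
$$

The $\theta$ terms cancel in the product $(\bar F-\bar F')(F-F')$. The corrections to the two explicit factors $\mathbf q$ cancel as well. Only the $\Pi$ term of (A1) remains. Using (A8) with $n=1,2$,

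$$
\delta J_\parallel\doteq\frac{gWx_1}{48}\big\langle\mathrm{tr}(A^{-1}\Pi)\,\Omega(b)\big\rangle_e .
$$

For $\sigma=(4\mathbf{nn}-1)/3$,

$$
\mathrm{tr}(A^{-1}\Pi)=\frac23\Big[\frac{5m-2}{x_2}+\frac{1-m}{x_1}\Big].
$$

This gives the second term of (8).

### A.5. Cross-diffusion at order $g^2$

Only $\langle\varphi^2\rangle$ contributes, so we may take $\sigma=(4\mathbf{nn}-1)/3$. Rescale to $A=1$, which multiplies the current by $x_1$.

The triple correlator has the source $-i(q_{1\parallel}F_2F_3+\text{cyclic})$, where $\mathbf q_1+\mathbf q_2+\mathbf q_3=0$. It enters the equation for $F_1$ with the factor $iq_{1\parallel}$. With $\Sigma$ now equal to $E_1+E_2+E_3$,

$$
\delta\langle\varphi^2\rangle=\int_0^\infty\! ds\int_{q_1,q_2}e^{-\int\Sigma}\,(q_{1\parallel}\bar F_1)_t\,(q_{1\parallel}F_2F_3+\text{cyclic})_{t-s}.
$$

Insert (A9) and relabel the momenta. The part linear in $\sigma$ is

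$$
\frac{C^2}8\int_0^\infty\! ds\int_{q_1,q_2}e^{-\Sigma s}\,\frac{\theta_3}{E_3}\Big[\frac{q_{3\parallel}^2-2q_{1\parallel}^2}{E_1E_2}-\frac{2q_{1\parallel}q_{2\parallel}}{E_1^2}\Big].
$$

Let $\mathbf q_3$ play the role of the unit vector $\mathbf k$. Averaging over common rotations replaces $q_\parallel q'_\parallel Q_3$ by $[\mathbf q,\mathbf q']/9$, where $[\mathbf q,\mathbf q']=q_Lq'_L-\mathbf q\cdot\mathbf q'/4$. Hence

$$
\delta J_\parallel\doteq\frac{x_1g^2}{144}\int\frac{\xi\,d\xi}{32}\Big(\frac1\Sigma+\frac1{\Sigma^2}\Big)\overline{\Big(\frac3{4E_1E_2}-2Y\Big)},\qquad Y=\frac{[\mathbf q_1,\mathbf q_1]}{E_1E_2}+\frac{[\mathbf q_1,\mathbf q_2]}{E_1^2},
$$

with $\Sigma=(\xi+3)/2$.

Put $\varsigma=E_1+E_2=(\xi+1)/2$. Symmetrized in $1\leftrightarrow2$, the first numerator of $Y$ is $(\varsigma^2+1)/4-\varsigma/8-E_1E_2$. The second numerator is $-(\varsigma-1)(2\varsigma+1)/8+\varsigma E_1-E_1^2$. Then (A7) gives

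$$
\overline{(E_1E_2)^{-1}}=\frac{16}{(1+\xi)\max(1,\xi)},\qquad\overline Y=\tfrac14\,\overline{(E_1E_2)^{-1}}+(4\xi+2)\,\Theta(1-\xi).
$$

The $\xi$ integral equals $\frac12\ln\frac43-\big(\frac58-\frac74\ln\frac43\big)$. Therefore $\delta J_\parallel\doteq c_0x_1g^2$, which gives the last term of (8).

### A.6. Positivity of $\mathcal B$

On the curve (13) we have $r\ge\tau^2$ and $g/W\le2/3$. Moreover, $z^2=3(1-\vartheta)/[4(5+4\tau)]$ decreases with $\tau$. Hence

$$
z\le\frac{\sqrt{13}-1}{12}<\frac29,\qquad\vartheta<\min\Big(1,\frac{4\tau}9\Big).
$$

**Lower bound on $B$.** For $\xi\le1$ use $\xi+b\le1+b$. For $\xi\ge1$ use $\xi+b\le(1+b)(1+\xi)/2$. These give

$$
\omega_3\ge\frac{8\ln2-19/4}{(1+b)^3}>\frac{0.795}{(1+b)^3}.
$$

Keep only $2r$ in the bracket of (7). With $(102)=1/[\tau(1+\tau)^2]$ and $(103)=1/(4\tau^3)$,

$$
B>\frac{0.795}{48}\,r\Big\langle\frac{ma}{(1+a)^3}\Big\rangle_e=\frac{0.795}{48}\,\frac{rz^2}\tau\Big[1-\frac{\vartheta(1+\tau)^2}{4\tau^2}\Big]>0.009\,\frac{rz^2}\tau. \tag{A10}
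$$

The last bracket is at least $5/9$. To see this, use $\vartheta<2(1+\tau)/9$ for $\tau\le3$ and $\vartheta<1$ for $\tau\ge3$.

**Bounds on $M$.** For $\tau\ge1$ one has

$$
3\tau+1\ge2(1+\tau),\qquad 8\tau^2+9\tau+3\le5\tau(1+\tau)^2,
$$

$$
\tau^2+3\tau+1\le\tfrac54(1+\tau)^2,\qquad 3\tau^2+\tau+6\le3(1+\tau)^2 .
$$

Inserting these in (11) gives

$$
M_{11}>0.119,\qquad M_{22}>\frac18,\qquad0<M_{12}<\frac{0.078}\tau,\qquad0<M_{21}<\min\Big(\frac\tau{36},\frac18\Big).
$$

Thus $M_{12}M_{21}<0.0022$ and $\det M>0.1\max(M_{11},M_{22})$.

The same bounds give $L_2M_{11}>L_1M_{12}$. They also give $L_1M_{22}>L_2M_{21}$, if one uses $\tau/36$ for $\tau\le2$ and $1/8$ for $\tau\ge2$. The row vector $\Lambda=LM^{-1}$ therefore satisfies

$$
0<\Lambda_i<10L_i,\qquad\Lambda_1<\tfrac{15}8z^2. \tag{A11}
$$

**Lower bound on $U_1$.** We treat the three terms of (8) in turn.

1. Since $\psi\le1/4$, we have $N<3/(8b)$, and so $N/a<3/[8(1+a)]$. The first term contributes at least $-rz^2/(64\tau)>-0.00078\,r/\tau$.

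2. Integration by parts gives $\langle(1-4m)f\rangle_e=-2\langle m(1-m)\,df/dm\rangle_e$. The second term of (8) thus equals
$$
\frac{r-1}{72}\Big\langle(1-m)\Big(\Omega-2x_1m\frac{d\Omega}{da}\Big)\Big\rangle_e .
$$
From (5), $a\,d\Omega/da=(b-1)^2\omega_3$. Maximizing the integrand over $b$ bounds this by $\frac4{27}\omega_1(1)=\frac{10}{81}$. Since $x_1m\le a$, the contribution is at least $-5r\vartheta/(1944\tau^2)>-0.00115\,r/\tau$.

3. The third term contributes at least $-2c_0/3>-0.00011\,r/\tau$.

Hence $U_1>-0.0021\,r/\tau$. Since $U_2>0$, (A10) and (A11) give

$$
\Lambda\cdot U>-0.004\,rz^2/\tau>-B/2 .
$$

This proves $\mathcal B>B/2$, and with it (15).

### A.7. Behaviour at large $\tau$

Put $X=x_1-x_2$. From (13),

$$
x_2\simeq\frac{16}{3\tau},\qquad r=O(\tau^3),\qquad\frac1{x_2\sqrt X}=\frac3{16}\Big[1+\frac{41}{12\tau}+O(\tau^{-2})\Big].
$$

The bounds $\Omega\le\Omega(1)=5/12$ and $N/a<3/[8(1+a)]$ give $U=O(\tau)$. By (A11), $\Lambda=O(\tau^{-3})$. Therefore $\Psi=\frac{128}{27}B+O(\tau^{-2})$.

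Let $\mathcal F(a)=\omega_3(1+2/a)/a^2$, and substitute $s=\sqrt X\,e_\parallel$ in (7). Up to a relative error $O(\tau^{-3})$,

$$
B=\frac1{6\pi x_2\sqrt X}\int_{-\infty}^\infty ds\;s^2\Big(2+\frac{s^2}X\Big)\Big(1-\frac{s^2}X\Big)_+^{1/2}\mathcal F(x_2+s^2). \tag{A12}
$$

Define $I_n=\int_0^\infty\chi\,(1+\xi)^{-n/2}d\xi$. Then

$$
I_5=\frac{32-26\sqrt2}3+2\ln(1+\sqrt2)\approx0.17290,\qquad I_3=\frac{18\sqrt2-32}5+2\ln(1+\sqrt2)\approx0.45392 .
$$

Split the integral in (A12) into $2\int s^2\mathcal F(x_2+s^2)\,ds$ and a remainder. In the first part, expand in $x_2$, integrate by parts, and integrate over $s$ before $\xi$. The result is

$$
2\int s^2\mathcal F(s^2)\,ds-x_2\int\mathcal F(s^2)\,ds+o(x_2)=\frac{3\pi I_5}{4\sqrt2}-\frac{\pi I_3}{16\sqrt2}\,x_2+o(x_2).
$$

In the remainder, return to the variable $e=e_\parallel$. The function $a^2\mathcal F(a)$ increases to $\omega_3(1)=\frac32-2\ln2$. By dominated convergence, the remainder is asymptotic to

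$$
\frac{\omega_3(1)}{\sqrt X}\int_{-\infty}^\infty\frac{(2+e^2)(1-e^2)_+^{1/2}-2}{e^2}\,de=-\frac{3\pi\,\omega_3(1)}{2\sqrt X}.
$$

Since $\sqrt X\simeq\tau$, collecting terms gives $\Psi_\infty=I_5/(9\sqrt2)$ and

$$
c_1=\frac{41}{12}-\frac{4I_3}{9I_5}-\frac{\sqrt2\,(3-4\ln2)}{I_5}\approx3.417-1.167-1.860=0.390 .
$$

This proves (16).
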